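\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\Pro{{\mathbb P}}
\def\dd{{\mathrm d}}
\def\cG{{\mathcal G}}
\def\cI{{\mathcal I}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\bs{{\mathbf s}}
\def\e{\varepsilon}
\def\vt{\vartheta}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rk}[theo]{Remark}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defin}[theo]{Definition}

\begin{document}

\title{On a network of neurons interacting through branching dendrites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fournier, Tanr\'e and Veltz introduced a network of $n$ neurons, each receiving about $N$ synapses on a
linear dendrite along which fronts travel and annihilate. They derived its mean-field limit heuristically,
using longest increasing subsequences. We let the dendrite be any finite tree, and show that the obvious
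extension of their formula is false: a point where $d\geq 3$ branches meet emits fronts faster than a
linear dendrite, by a universal factor $\gamma_d>1$. Equivalently, the longest increasing subsequence in
three half-planes glued along a line is pinned to that line, and its fluctuations are Gaussian.
We find the correct variational formula on a tree, and prove that it holds on all but a vanishing fraction of
the dendrites, simultaneously for all possible spike trains. We deduce propagation of chaos for the
deterministic threshold model with distributed delays and a refractory period, for a general drift,
any coupling strength and any regime in which $N\to\infty$.
\end{abstract}

\maketitle

\section{Introduction and motivation}
We identify, and justify rigorously, the mean-field limit of a network of neurons whose dendrites are
trees carrying annihilating fronts.

\subsection{Description of the particle system}\label{mm}
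We start from the \emph{hard model} of Fournier, Tanr\'e and Veltz \cite{ftv} and make three changes:
the dendrite is a tree, the delay depends on the synapse, and there is a refractory period.

Each of the $n$ neurons has its own copy of a finite tree $\cT$, made of segments of positive length.
One vertex $o$ of $\cT$ is the soma. For each pair $(i,j)$, we draw a Bernoulli variable $\xi_{ij}$ with
parameter $p_n\in(0,1]$, a position $X_{ij}\in\cT$ with density $H$ and a delay $\Theta_{ij}$ with density $q$.
All these variables are independent and are drawn once and for all.

If $\xi_{ij}=1$, a spike of $i$ at time $s$ produces a \emph{stimulus} at time $s+\Theta_{ij}$ at the point
$X_{ij}$ of the dendrite of $j$. A stimulus sends one front in each direction, at speed $\rho>0$.
Two colliding fronts disappear. A front arriving at a vertex continues into each of the other edges at that
vertex, so that it splits at a branch point and dies at a leaf. We denote by $K^j_t$ the number of
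fronts that have reached the soma of $j$ by time $t$. The dendrites are initially empty.

The potential $V^j$ starts in $[v_{min},v_{max}]$, follows the equation $V'=F(V)$, and jumps by $w_n>0$ each time
a front reaches the soma. The neuron spikes as soon as $V^j\geq v_{max}$ and a time $\tau>0$ has elapsed since its
previous spike, if any. Its potential is then reset to $v_{min}$. There is no noise in the dynamics.

\subsection{Biological background}
Some dendrites produce spikes of their own, which travel in both directions and cancel when they collide,
see G\'orski \emph{et al.} \cite{g}. The authors of \cite{ftv} list the absence of branching and the
constant delay among the unrealistic features of their model. Excitable dendritic trees have been studied by
simulations and closure approximations, for instance by Gollo, Kinouchi and Copelli \cite{gkc}.
Distributed delays and refractory periods are standard in integrate-and-fire networks, see Brunel \cite{b}.

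\subsection{Heuristic scales and relevant quantities}\label{hs}
Put $N=np_n$. On a linear dendrite stimulated with constant intensity $\lambda$ per unit of length and time,
fronts reach the soma at asymptotic rate $\sqrt{2\rho\lambda}$. Since $\lambda$ is of order $N$, the natural regime is
$N\to\infty$ and $w_n\sqrt N\to w\in(0,\infty)$.

The number of fronts reaching the soma is the largest number of stimuli that can be collected by a path
with speed at most $\rho$. Branch points have zero length and receive no stimuli, so one might expect them to play no role.
However, a path passing through a branch point may choose the best branch for its next excursion.
Going from one branch to two gains nothing at first order. The question is whether a third one does.

Take $\lambda$ and $\rho$ of order one. On two branches and during a time $t$, an optimal path should make about
$(t/R)^{1/3}$ excursions of duration of order $R$. A third branch improves each of them by about $R^{1/3}$.
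Every dyadic scale thus brings $t^{1/3}$, for a total of $t^{1/3}\log t$. This just beats
the deficit, of order $t^{1/3}$, of the two-branch problem with respect to its linear growth.

\subsection{Goal of the paper}
We want to compute the input that a tree delivers to the soma, and to prove that the network follows the
resulting mean-field equation. The second question is the one left open in \cite{ftv}. The obstacle described there
is that the stimuli on a dendrite are dependent, and that no suitable notion of approximate independence was available.

\subsection{Informal description of the main result for one dendrite}
A branch point of degree $d\geq3$ acts as a pacemaker. It produces fronts at rate
$\gamma_d\sqrt{2\rho\lambda}$, where $1<\gamma_3<\gamma_4<\cdots$ (Theorem~\ref{star}). These constants enter the
variational formula for the input of the soma (Theorem~\ref{tree}). For example, if a uniform stimulation is
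switched on at time $0$ and the soma is a leaf of a branching tree, the input first has the rate of a linear dendrite. It then jumps up, at explicit times,
until it reaches the rate of the branch point of highest degree.

\subsection{Informal description of the main result for the network}
No independence of the spike trains is needed. With overwhelming probability, the synapses are such that
\emph{for every} family of spike trains, nearly all the dendrites obey the variational formula (Theorem~\ref{unif}).
Indeed, up to a harmless rounding, there are $e^{O(n\log N)}$ families of trains, while for a given
family, the probability that a positive fraction of the dendrites misbehave is $e^{-cn\sqrt N}$.
Propagation of chaos follows (Theorem~\ref{mr}), from very sparse graphs up to the complete graph.
Letting the delays tend to $0$ afterwards, we recover the explicit solution of \cite{ftv}.

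\subsection{Bibliographical comments}
On a line, the fronts form the polynuclear growth model, see Pr\"ahofer and Spohn \cite{ps}.
The formula of \cite{ftv} rests on the laws of large numbers of Deuschel and Zeitouni \cite{dz} and
Calder, Esedoglu and Hero \cite{ceh}. The fluctuations for two branches and for one branch were found by
Baik, Deift and Johansson \cite{bdj} and by Baik and Rains \cite{br}.

The closest work to Theorem~\ref{star} is the solution of the slow bond problem by Basu, Sidoravicius and
Sly \cite{bss}. They prove that any positive density of extra points on a line of the plane increases the growth rate, and
they point out that the fluctuations then become Gaussian. We borrow their general strategy: average over the
position of the line, gain $t^{1/3}$ at each of many scales, and conclude by superadditivity. Bounds like those
of Lemma~\ref{cells}, and their use in a coarse-graining argument, also come from there. Our model has no extra
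points on the line, and our gain has a different source, namely the excursions of the planar optimal path.
We produce these excursions from the cost of confining a path, a mechanism familiar from small ball estimates,
see Basu and Bhatia \cite{bb}. No result of \cite{bss} or \cite{bb} is used.

A variational formula with a defect term was obtained by Sepp\"al\"ainen \cite{s2} for the slow bond.
Our constants $\gamma_d$ play the role of the flux limiters of Imbert and Monneau \cite{im}.
For the effect of gluing half-planes in equilibrium models, see Duminil-Copin, Garban and Tassion \cite{dgt}.

We refer to Sznitman \cite{sz} for propagation of chaos. Mean-field limits have been proved for noisy threshold
neurons in \cite{dirt}, with a passive dendrite in \cite{it}, with random delays in \cite{t}, and for diffusions
whose initial data depend on the graph in \cite{cdg}. In these works the inputs of a particle are added up,
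which is not the case here.

\subsection{Perspectives}
We do not know the value of $\gamma_3$. Nor do we settle the hard model in the exact form of \cite{ftv}, with
a constant delay, no refractory period and initial potentials drawn from a fixed density.
Remark~\ref{fail} shows that our theorem is false for a constant delay: the limit cannot then be read
from the weak limit of the initial data through the mean-field equation.

\subsection{Plan of the paper}
The results are stated in Section~\ref{smr}. Section~\ref{sfr} links fronts and chains on a tree.
Section~\ref{sbp}, the core of the paper, deals with a single branch point. We count the fronts on a tree in
Section~\ref{sfix} for independent stimuli, and in Section~\ref{sall} for all spike trains at once.
The network is treated in Section~\ref{shard}.

\section{Main results}\label{smr}

We write $|x-y|$ for the distance on $\cT$, $\dd x$ for the length measure, and $\deg x$ for the number of
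components of $\cT\setminus\{x\}$. A \emph{path} is a $\rho$-Lipschitz map $\beta$ from a time interval into the
tree, and $|\beta'|$ is its speed, defined almost everywhere. The following conditions are in force throughout.

(A): The density $H$ is continuous on $\cT$. The density $q$ is continuous on $\R$, with compact support
in $[\theta,\infty)$ for some $\theta>0$. The drift $F$ is Lipschitz on $[v_{min},v_{max}]$, with $F(v_{min})\geq0$
and $F(v_{max})>0$, and we set $F=F(v_{max})$ above $v_{max}$. Finally, $N=np_n\to\infty$ and $w_n\sqrt N\to w\in(0,\infty)$.

\subsection{The functional $A$}

\begin{defin}
We write $(s,x)\preceq(s',x')$ if $|x-x'|\leq\rho(s'-s)$. Let $\nu=\sum_i\delta_{z_i}$ be a locally finite point
measure on $[0,\infty)\times\cT$. A \emph{chain} of length $k$ is a sequence $z_{i_1}\preceq\dots\preceq z_{i_k}$ with
distinct indices. We denote by $A_t(\nu)$ the largest length of a chain whose points are all $\preceq(t,o)$.
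\end{defin}

\begin{prop}\label{fronts}
Let the stimuli be the atoms of $\nu$. Assume that they are distinct, that none occurs at a vertex or on a front, and that
two fronts never reach a vertex at the same time. Then $A_t(\nu)$ is the number of fronts reaching the soma during $[0,t]$.
\end{prop}

In the degenerate cases, we take $A_t(\nu)$ as the definition of this number.

\subsection{The constants $\gamma_d$}
Consider the \emph{star} made of $d$ half-lines glued at a point $0$. Take $\rho=1$ and a Poisson process with intensity
$2\,\dd s\,\dd x$ on the product of $\R$ and this star. Let $L_d(s,t)$ be the largest length of a chain lying
between $(s,0)$ and $(t,0)$.

\begin{theo}\label{star}
(i) As $t\to\infty$, $L_d(0,t)/(2t)$ tends a.s. and in $L^1$ to a finite constant $\gamma_d$, and
$$
1=\gamma_1=\gamma_2<\gamma_3<\gamma_4<\cdots.
$$

(ii) If $d\geq3$, then $\E[L_d(0,t)]=2\gamma_dt+O(1)$, and $t^{-1/2}(L_d(0,t)-2\gamma_dt)$ converges in law
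to a centered Gaussian variable with positive variance.
\end{theo}

For $d\leq2$, the fluctuations are of order $t^{1/3}$ and follow Tracy--Widom laws \cite{bdj,br}.
The main assertion is that $\gamma_3>1$. This is also the case that matters for dendrites, which usually split in two.

\subsection{The functional $\Gamma$}

\begin{defin}
Put $\gamma(x)=\gamma_{\deg x}$. For $g:[0,\infty)\to\R_+$ continuous, we set $\Gamma_t(g)=\sup_\beta\cI_t(g,\beta)$, the
supremum being over all paths $\beta:[0,t]\to\cT$ with $\beta(t)=o$, where
$$
\cI_t(g,\beta)=\sqrt{\frac2\rho}\int_0^t\gamma(\beta(s))\sqrt{H(\beta(s))g(s)[\rho^2-|\beta'(s)|^2]}\,\dd s.
$$
\end{defin}

On a segment, $\gamma\equiv1$ and this is the functional of \cite{ftv}.

\begin{theo}\label{tree}
Let $g:[0,\infty)\to\R_+$ be continuous and let $\nu_N$ be a Poisson measure with intensity $Ng(s)H(x)\dd s\,\dd x$ on
$[0,\infty)\times\cT$. For all $t\geq0$, $N^{-1/2}A_t(\nu_N)\to\Gamma_t(g)$ in probability.
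\end{theo}

\begin{rk}\label{rg}
(i) There is a constant $C$ such that $|\Gamma_t(g)-\Gamma_t(\tilde g)|\leq C\int_0^t|\sqrt{g}-\sqrt{\tilde g}|$ and
$$
0\leq\Gamma_{t+\delta}(g)-\Gamma_t(g)\leq C\int_0^\delta\sqrt{g(s)}\,\dd s+C\int_0^t\big|\sqrt{g(s+\delta)}-\sqrt{g(s)}\big|\dd s.
$$

(ii) If $\gamma^2H$ is maximal at $o$, then $\Gamma_t(g)=\gamma(o)\sqrt{2\rho H(o)}\int_0^t\sqrt{g(s)}\,\dd s$.

(iii) If $H$ and $g$ are constant, then
$$
\Gamma_t(g)=\sqrt{2\rho Hg}\;\max_{x\in\cT}\Big\{\gamma(x)t-\frac{|x-o|}\rho\sqrt{\gamma(x)^2-1}\Big\}.
$$
\end{rk}

For the upper bound on the increment in (i), replace $\beta$ by $\beta(\cdot+\delta)$. The rest of (i) and (ii) is immediate.
For (iii), take $\rho=1$. Let $x$ maximize $\gamma$ among the points visited by $\beta$. For a.e. $s$, we have
$\gamma(\beta)\sqrt{1-|\beta'|^2}\leq\gamma(x)-|\beta'|\sqrt{\gamma(x)^2-1}$. This follows from the Cauchy--Schwarz inequality
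away from the vertices, and from $|\beta'|=0$ a.e. on the vertices. Integrating gives the upper bound. Now let $x$ attain the maximum in (iii).
If $\gamma(x)=1$, stay at $o$. Otherwise, wait at $x$ and then go to $o$ at speed $\sqrt{1-\gamma(x)^{-2}}$. There is
enough time to do so because the maximum is at least $t$.

\subsection{A law of large numbers for all spike trains}
Let $\cS_T$ be the set of subsets of $[0,T]$ whose points are at least $\tau$ apart. For
$\bs=(\bs^1,\dots,\bs^n)\in\cS_T^n$, the stimuli on the $j$-th dendrite and their mean rate are
$$
\nu^j(\bs)=\sum_{i=1}^n\xi_{ij}\sum_{s\in\bs^i}\delta_{(s+\Theta_{ij},X_{ij})}\quad\hbox{and}\quad
g_\bs(t)=\frac1n\sum_{i=1}^n\sum_{s\in\bs^i}q(t-s).
$$

\begin{theo}\label{unif}
For all $T,\e>0$, there is $c>0$ such that for $n$ large, with probability at least $1-e^{-cn\sqrt N}$,
$$
\sup_{\bs\in\cS_T^n}\#\Big\{j\leq n:\sup_{t\leq T}\big|N^{-1/2}A_t(\nu^j(\bs))-\Gamma_t(g_\bs)\big|>\e\Big\}\leq\e n.
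$$
\end{theo}

\subsection{The hard model}
We first describe one neuron starting from $v\in[v_{min},v_{max}]$ and receiving a nondecreasing c\`adl\`ag
input $r$ with $r_0=0$. Let $Y^0_t=v+\int_0^tF(Y^0_s)\dd s+r_t$ and $S_1=\inf\{t\geq0:Y^0_t\geq v_{max}\}$. For $k\geq1$, let
$$
Y^k_t=v_{min}+\int_{S_k}^tF(Y^k_s)\dd s+r_t-r_{S_k}\quad\hbox{and}\quad S_{k+1}=\inf\{t\geq S_k+\tau:Y^k_t\geq v_{max}\}.
$$
The spike times are the $S_k=S_k(v,r)\in[0,\infty]$. The potential $V_t(v,r)$ equals $Y^k_t$ on $[S_k,S_{k+1})$, with $S_0=0$.
In the network, $V^j_t=V_t(V_0^j,w_nK^j)$ and $S^j_k=S_k(V^j_0,w_nK^j)$. Since the delays are at least $\theta$, this defines
the system recursively on time intervals of length $\theta$.

Given a probability measure $f_0$ on $[v_{min},v_{max}]$, we set
$$
h_r(t)=\int\sum_{k\geq1}q(t-S_k(v,r))f_0(\dd v).
$$

\begin{theo}\label{mr}
(i) There is a unique continuous nondecreasing $\kappa$ such that $\kappa_t=w\Gamma_t(h_\kappa)$ for all $t\geq0$.

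(ii) Assume that $n^{-1}\sum_{j=1}^n\delta_{V^j_0}\to f_0$ weakly in probability. The initial potentials may depend on each other
and on the synapses in any way. Let $\Delta^j_T$ be the minimum of $1$ and
$$
\sup_{t\leq T}|w_nK^j_t-\kappa_t|+\sum_{k\geq1}|S^j_k\land T-S_k(V^j_0,\kappa)\land T|+\int_0^T|V^j_t-V_t(V^j_0,\kappa)|\dd t.
$$
Then $n^{-1}\sum_{j=1}^n\E[\Delta^j_T]\to0$ for all $T\geq0$.

(iii) If the $V^j_0$ are i.i.d. with law $f_0$ and independent of the synapses, then $\E[\Delta^j_T]\to0$ for each $j$.
Thus any fixed number of neurons converge to independent copies of $V(V_0,\kappa)$, with $V_0\sim f_0$.
\end{theo}

We next let the delays vanish.

\begin{prop}\label{expl}
Assume that $F\equiv I>0$, that $\gamma^2H$ is maximal at $o$, and that $f_0$ has a continuous density with
$f_0(v_{min})=f_0(v_{max})$, which we extend periodically. Put $\sigma=\rho w^2\gamma(o)^2H(o)$ and
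$G_0=\sigma f_0+\sqrt{\sigma^2f_0^2+2\sigma If_0}$, and assume that $\tau(I+\max G_0)<v_{max}-v_{min}$.
When the support of $q$ shrinks to $\{0\}$, $\kappa$ converges locally uniformly to the unique solution of
$$
\kappa'_t=G_0(v_{max}-It-\kappa_t),\qquad\kappa_0=0.
$$
\end{prop}

On a segment, this is the solution with periodic derivative found in \cite{ftv}. Finally, the delays cannot be taken
constant in Theorem~\ref{mr}-(ii).

\begin{rk}\label{fail}
Suppose instead that $\Theta_{ij}=\theta>0$ for all $i,j$. For any $f_0$, there are laws $f_0^n\to f_0$ such that, for i.i.d.
initial potentials with law $f_0^n$, independent of the synapses, $w_nK^1_T\to0$ in probability for all $T$.
\end{rk}

By contrast, if $F\equiv I$ and $f_0$ is uniform, neurons with no input fire at a positive rate, so that $\kappa\equiv0$ does
not solve the mean-field equation with constant delay.

In all the proofs, except that of Proposition~\ref{expl}, we take $\rho=1$. This amounts to dividing all lengths by $\rho$, which changes
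neither $A_t$ nor $\Gamma_t$. The letters $C$ and $c$ denote positive constants whose values may change.

\section{Annihilating fronts and longest chains}\label{sfr}

\begin{proof}[Proof of Proposition~\ref{fronts}]
The \emph{rank} of an atom is the largest length of a chain ending at it. Let $O_k(t)$ be the set of those
$x$ for which there is a chain of length $k$ below $(t,x)$. Then $\cT=O_0(t)\supset O_1(t)\supset\cdots$, and for $k\geq1$, $O_k(t)$ is the
union of the closed balls with center $y$ and radius $t-s$, over the atoms $(s,y)$ of rank $k$ with $s\leq t$.

We claim that the fronts are the boundary points of the sets $O_k(t)$, which move outward at unit speed. It suffices
to check that each of the locally finitely many events preserves this property. A stimulus of rank $k$ falls in the interior of
$O_{k-1}$ and outside $O_k$, so it creates a component of $O_k$ with two boundary points. When two fronts are about to collide,
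the gap between them lies in $O_{k-1}\setminus O_k$ for some $k$. Both then bound $O_k$, and both disappear as the gap closes.
When a boundary point of $O_k$ reaches a vertex, this vertex enters $O_k$, and $O_k$ starts spreading into each of
the other edges. This proves the claim. The number of fronts that have reached $o$ is thus the number of $k\geq1$ with
$o\in O_k(t)$, which is $A_t(\nu)$.
\end{proof}

\section{Branch points}\label{sbp}

Here we prove Theorem~\ref{star}. All the Poisson processes in this section have intensity $2$.

\subsection{Three known facts}
Up to a rotation and a dilation, $\ell_u=L_2(0,u)$ is the length of the longest increasing sequence of a unit rate
Poisson process in $[0,u]^2$.

(K1) As $u\to\infty$, $u^{-1/3}(\ell_u-2u)$ converges, with all its moments, to the GUE Tracy--Widom law, whose
mean $-\mu$ is negative. See \cite[Theorems 1.1 and 1.2]{bdj} and the Poisson version stated after them.

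(K2) For $u\in\N$ and $x\geq2$, $\Pro(\ell_u>xu)\leq\exp(-u[2x\cosh^{-1}(x/2)-2\sqrt{x^2-4}])$. This is due to
Sepp\"al\"ainen \cite{s1}, see also \cite[Section 1]{bdj}. The bracket is at least $c\min\{(x-2)^{3/2},x-2\}$, so that
\begin{equation}\label{up}
\Pro(\ell_u\geq2u+yR^{1/3})\leq Ce^{-cy}\quad\hbox{for all $y\in\R$ and $R\geq u\lor1$.}
\end{equation}

(K3) As $u\to\infty$, $u^{-1/3}(L_1(0,u)-2u)$ converges in law to the GSE Tracy--Widom law, whose support is unbounded above.
Baik and Rains \cite{br} prove this for $(2k)^{-1/6}(l_k-2\sqrt{2k})$, where $l_k$ is the length of the longest increasing
subsequence of a uniform fixed-point-free involution of $2k$ letters. To pass to $L_1(0,u)$, condition on the number $k$ of points
between $(0,0)$ and $(u,0)$, which is Poisson with mean $u^2/2$, and reflect them in the axis. A chain of the symmetric cloud
folds into a chain of the original one, so $L_1(0,u)$ has the conditional law of $l_k$.

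The process $L_d(s,t)$ is superadditive, and $\E[L_d(0,t)]\leq d\,\E[\ell_t]$. By Kingman's theorem, the limit $\gamma_d$ exists and
\begin{equation}\label{king}
2\gamma_d=\sup_{t>0}t^{-1}\E[L_d(0,t)]<\infty.
\end{equation}
By (K1) and (K3), $\gamma_1=\gamma_2=1$.

\subsection{Optimal paths in the plane make many excursions}
We work with $d=2$, so that paths are real valued. The \emph{weight} of a path $\beta$ on $[s,s']$ is the number of Poisson
points on its graph over $(s,s']$, minus $2(s'-s)$. Weights add up under concatenation. Let $W(a,b)$ be the
largest weight of a path from $a$ to $b$, and $W(a,b)=-\infty$ if there is no such path.
If $b-a=(s,x)$ with $|x|\leq s$, then $W(a,b)$ has the law of $\ell_u-2s$, where $u=\sqrt{s^2-x^2}$. Hence, by (K1), if $s\geq1$,
\begin{equation}\label{mean}
\E|W(a,b)|\leq Cs^{1/3}+2x^2/s.
\end{equation}

At scale $R$, the $k$-th \emph{slab} is the time interval $[kR,(k+1)R]$, and its $l$-th \emph{cell} is the product of this
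interval with $[lR^{2/3},(l+1)R^{2/3}]$. We denote by $Z^R_k(l,l')$ the supremum of $R^{-1/3}W(a,b)$, over $a$ in the
$l$-th cell and $b$ in the $l'$-th cell of the $k$-th slab. It depends only on the points with time in $(kR,(k+1)R]$.

\begin{lem}\label{cells}
There are $\vt>0$ and $C$ such that, for all $R\geq8$ and all $k,l,l'\in\Z$,
$$
\E[\exp(2\vt Z^R_k(l,l'))]\leq C\exp(-2\vt(l-l')^2/3).
$$
\end{lem}

\begin{proof}
Take $k=0$ and put $a_*=(-R,lR^{2/3})$ and $b_*=(2R,l'R^{2/3})$. Let $P$ and $P'$ be finite subsets of the
$1$-neighborhoods of the two cells. By \eqref{mean}, there is $C_0$ such that for $a\in P$ and $b\in P'$, each of $W(a_*,a)$ and
$W(b,b_*)$ is at least $-C_0R^{1/3}$ with probability at least $1/2$.

Order $P'$ by increasing time. The event that $b$ is the first point of $P'$ with $\max_{a\in P}W(a,b)>yR^{1/3}$
is independent of $W(b,b_*)$. Hence
$$
\Pro\Big(\max_{P\times P'}W>yR^{1/3}\Big)\leq2\,\Pro\Big(\max_{a\in P}W(a,b_*)>(y-C_0)R^{1/3}\Big).
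$$
Ordering $P$ by decreasing time, we bound this in the same way by $4\,\Pro(W(a_*,b_*)>(y-2C_0)R^{1/3})$.
Let $P$ and $P'$ increase to the sets of all rational points of the neighborhoods. Any path between the cells can be extended, by
an arbitrarily short time, to a path between such points. So the same bound holds for $\Pro(Z^R_0(l,l')>y)$.

Finally, $W(a_*,b_*)$ is either $-\infty$ or distributed as $\ell_u-6R$, with
$2u=2\sqrt{9R^2-(l-l')^2R^{4/3}}\leq6R-(l-l')^2R^{1/3}/3$. By \eqref{up},
$\Pro(Z^R_0(l,l')+(l-l')^2/3>y)\leq Ce^{-cy}$ for all $y$, and we take $2\vt<c$.
\end{proof}

An \emph{excursion} of $\beta$ from the level $z$ is an interval $[s,s']$, with $s<s'$, such that $\beta(s)=\beta(s')=z$ and $\beta\neq z$ on $(s,s')$.
Fix $\eta\in(0,1)$ and a slab of length $R$. We call $z$ \emph{useful} in this slab if $\beta$ has an
excursion from $z$ that is contained in the slab, has duration at least $\eta R$ and has weight at most $R^{1/3}/\eta$.
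We call $\beta$ \emph{$\eta$-good} in the slab if the set of useful levels contains an interval of length $\eta R^{2/3}$.

\begin{lem}\label{one}
For all $K,\e>0$, there are $\eta$, $B$ and $R_1$ with the following property. For $R\geq R_1$, there is an event of probability
at least $1-\e$, depending only on the points with time in $(0,R]$, on which every path $\beta$ on $[0,R]$ with $\beta(0)\in[0,R^{2/3}]$ and
with weight at least $-KR^{1/3}$ is $\eta$-good and satisfies $\sup|\beta|\leq BR^{2/3}$.
\end{lem}

\begin{proof}
We call \emph{candidates} the paths on $[0,R]$ that start in $[0,R^{2/3}]$ and have weight at least $-KR^{1/3}$. The main point is that a
nearly monotone path spends most of its time confined in thin strips, which is too costly for a candidate.

\emph{Step 1.} By Lemma~\ref{cells} and a union bound, there is a constant $U>0$ such that, with probability at least $1-\e/3$,
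$$
Z^R_0(l,l')\leq U+|l|-(l-l')^2/6\quad\hbox{for all $l,l'\in\Z$.}
$$
We work on this event. If a candidate visits the $l$-th cell, cutting it at that visit gives $-K\leq2U+|l|-l^2/6$. So $|l|$ is at most
a constant $B_0$. The weight of a candidate on any subinterval is then at most $(U+B_0)R^{1/3}$. By additivity, it is also at least
$-(K+2U+2B_0)R^{1/3}$. Thus, for some $B>1$,
\begin{equation}\label{tame}
\hbox{candidates satisfy $|\beta|\leq BR^{2/3}$, and all their partial weights lie in $[-BR^{1/3},BR^{1/3}]$.}
\end{equation}

\emph{Step 2.} We quantify the cost of confinement. For $\delta\in(0,1/3)$ and two closed intervals $J,J'$ of length $3\delta r^{2/3}$, put
$$
Y_i(J,J')=r^{-1/3}\max_{x\in J,\,x'\in J'}W\big((ir,x),((i+1)r,x')\big).
$$
Each interval is covered by two cells at scale $r$, so $\E[e^{2\vt Y_i(J,J')}]\leq C$. We show that there are $\delta$, $\vt_1\in(0,\vt]$ and
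$c_1>0$ such that, for $r$ large,
\begin{equation}\label{conf}
\E[e^{\vt_1Y_i(J,J)}]\leq e^{-c_1}.
\end{equation}
We may take $i=0$ and $J=[0,3\delta r^{2/3}]$, and we write $Y=Y_0(J,J)$. Extend a path attaining $Y$ optimally, backward
to $(-\delta r,0)$ and forward to $(r+\delta r,0)$. The points used by the extensions are independent of those that determine $Y$ and its maximizers.
By \eqref{mean}, each extension has mean weight at least $-C\delta^{1/3}r^{1/3}$. By (K1), the whole path has mean weight at most
$(-\mu+o(1))r^{1/3}$. Hence $\E[Y]\leq-\mu/2$ for $\delta$ small and $r$ large.
Moreover, $Y\geq r^{-1/3}W((0,0),(r,0))$, which is bounded in $L^2$ by (K1). Since $e^y\leq1+y+y^2e^{y\lor0}$, we get
$\E[e^{\vt_1Y}]\leq1-\vt_1\mu/2+C\vt_1^2$, and \eqref{conf} follows.

\emph{Step 3.} Let $m$ be a large integer, $r=R/m$ and $b=\delta r^{2/3}$. We say that $\beta$ \emph{turns} if there are $s_1<s_2<s_3$ such that
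$\beta(s_2)$ is at distance more than $b$ from the interval with endpoints $\beta(s_1)$ and $\beta(s_3)$.
We show that, with high probability, all the candidates turn.

Cover $[-BR^{2/3},BR^{2/3}]$ by $p\leq Cm^{2/3}$ disjoint intervals of length $b$, and consider a candidate that does not turn.
If it lies in one of these intervals at two times, then in between it stays in the concentric closed interval of length $3b$.
Take the interval containing $\beta(0)$, go to the last $i\leq m$ such that $\beta(ir)$ belongs to it, and start again from $i+1$.
No interval is used twice. We get intervals $J_0,\dots,J_m$ of length $3b$, with $\beta(ir)\in J_i$, and with $J_i\neq J_{i+1}$ for fewer than $p$ values of $i$.
Since $\beta$ is a candidate,
$$
\sum_{i=0}^{m-1}Y_i(J_i,J_{i+1})\geq-Km^{1/3}.
$$
There are at most $((m+1)p)^p$ such sequences of intervals, and for each of them the $Y_i$ are independent. By Step 2 and Markov's inequality,
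the probability that one of them satisfies this inequality is at most
$$
((m+1)p)^p\,e^{\vt_1Km^{1/3}}\,C^p\,e^{-c_1(m-p)},
$$
provided $r$ is large. We fix $m$ so that this is less than $\e/3$.

\emph{Step 4.} Let $m'$ be another integer and $r'=R/m'$. Suppose that a candidate has an oscillation larger than $b/2$ on
some interval $[ir',(i+1)r']$. By \eqref{tame}, $Z^{r'}_i(l,l')\geq-B(m')^{1/3}$ for some $l,l'$ such that
$$
|l|,|l'|\leq B(m')^{2/3}+1\quad\hbox{and}\quad|l-l'|\geq\tfrac\delta2(m'/m)^{2/3}-1.
$$
By Lemma~\ref{cells}, the probability that there are such $i,l,l'$ is at most
$C(m')^{7/3}\exp(C(m')^{1/3}-c(m')^{4/3})$, with $C$ and $c$ independent of $m'$ and of $R\geq8m'$.
We fix $m'$ so that this is less than $\e/3$.

\emph{Step 5.} Outside the three exceptional events, consider a candidate. It turns, say with
$\beta(s_2)>\max\{\beta(s_1),\beta(s_3)\}+b$, the other case being symmetric. For each $z\in(\beta(s_2)-b,\beta(s_2)-b/2)$, it has an excursion from $z$
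that contains $s_2$ and is contained in $[s_1,s_3]$. This excursion lasts at least $r'$ by Step 4, and has weight at most $BR^{1/3}$ by \eqref{tame}.
So $\beta$ is $\eta$-good, with $\eta=\min\{1/m',1/B,\delta m^{-2/3}/2\}$.
\end{proof}

\begin{lem}\label{many}
There are $\eta$ and $R_1$ such that, for all $R\geq R_1$ and all integers $m\geq1$, the following holds with probability at least $1-2^{-m}$.
Every path on $[0,mR]$ that starts from $0$ and has weight at least $-mR^{1/3}$ is $\eta$-good in at least $m/2$ slabs.
\end{lem}

\begin{proof}
Apply Lemma~\ref{one} with $K$ and $\e$ to be chosen. Let $\Omega_{k,l}$ be the translate of its event to the $l$-th cell of the $k$-th slab.
Put $\tilde Z_k(l,l')=Z^R_k(l,l')\land(-K)$ on $\Omega_{k,l}$, and $\tilde Z_k(l,l')=Z^R_k(l,l')$ otherwise.
A path that crosses the $k$-th slab from cell $l$ to cell $l'$ without being $\eta$-good has weight at most $R^{1/3}\tilde Z_k(l,l')$ there.
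By Lemma~\ref{cells} and the Cauchy--Schwarz inequality,
$$
\E[e^{\vt\tilde Z_k(l,l')}]\leq\E[e^{\vt Z^R_k(l,l')}]\leq Ce^{-\vt(l-l')^2/3}\quad\hbox{and}\quad
\E[e^{\vt\tilde Z_k(l,l')}]\leq e^{-\vt K}+C\sqrt\e,
$$
where $C$ does not depend on $K$ or $\e$. So $\sum_{l'}\E[e^{\vt Z^R_k(l,l')}]\leq M$ for an absolute constant $M\geq1$, and we can choose $K$ and $\e$ so that
$\sum_{l'}\E[e^{\vt\tilde Z_k(l,l')}]\leq\alpha:=(4Me^\vt)^{-2}$.

We now use a union bound over the set of slabs where the path is not good, and over the indices $l_0=0,l_1,\dots,l_m$ of the cells that
it occupies at times $0,R,\dots,mR$. Distinct slabs are independent. By Markov's inequality, the probability of failure is at most
$2^me^{\vt m}M^m\alpha^{m/2}=2^{-m}$.
\end{proof}

\subsection{A third branch increases the rate}

\begin{proof}[Proof that $\gamma_3>1$]
Let $t$ be a large power of $2$. Let $\pi$ be a piecewise linear path of largest weight from $(0,0)$ to $(t,0)$ in the plane, and
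let $W_\pi$ be its weight. We take $\eta$ and $R_1$ from Lemma~\ref{many}.

\emph{Step 1.} By (K1) and Lemma~\ref{one}, there are $K$ and $B$, independent of $t$, such that $W_\pi\geq-Kt^{1/3}$ and
$\sup|\pi|\leq Bt^{2/3}$ with probability at least $3/4$. Let $\mathcal R$ be the set of scales $R=t/m$ such that $m$ is a power of $2$,
$m\geq4\lor K^{3/2}$ and $R\geq R_1$. It has at least $\log_2t-C$ elements. For these scales, $mR^{1/3}=m^{2/3}t^{1/3}\geq Kt^{1/3}$.
By Lemma~\ref{many}, there is an event $\Omega$, of probability at least $1/2$, on which $\sup|\pi|\leq Bt^{2/3}$ and, for every $R\in\mathcal R$,
$\pi$ is $\eta$-good in at least $t/(2R)$ slabs of length $R$.

\emph{Step 2.} For $z\in\R$, glue a third half-plane, carrying an independent Poisson process, along the line $x=z$.
This gives the model with $d=3$, centered at $z$. Let $W^z$ be the largest weight of a path from $(0,0)$ to $(t,0)$ in this model.
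For an excursion $e=[s,s']$ of $\pi$ from $z$, let $W_\pi(e)$ be the weight of $\pi$ on $e$, and let $W'(e)$ be the largest weight of a
path from $(s,z)$ to $(s',z)$ in the third half-plane. The excursions from $z$ have disjoint interiors, so that any set of them can be replaced. Hence
$$
W^z-W_\pi\geq\sum_e\big(W'(e)-W_\pi(e)\big)_+.
$$

Condition on the planar process. Then $W'(e)$ has the law of $L_1(0,u)-2u$, with $u=s'-s$. If $u\in[\eta R,R]$ and $W_\pi(e)\leq R^{1/3}/\eta$,
then $W'(e)-W_\pi(e)\geq R^{1/3}$ as soon as $W'(e)\geq(1+1/\eta)\eta^{-1/3}u^{1/3}$. By (K3), this has probability at least $c>0$, provided
that $R_1$ was taken large enough. A given excursion satisfies $u\in[\eta R,R]$ for at most $1+\log_2(1/\eta)$ dyadic scales, and lies in at most one slab
of each scale. Therefore the conditional mean of $W^z-W_\pi$ is at least
$$
c\sum_{R\in\mathcal R}R^{1/3}\,\#\{\hbox{slabs of length $R$ in which $z$ is useful}\}.
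$$

\emph{Step 3.} We integrate over $|z|\leq Bt^{2/3}$. On $\Omega$, this interval contains all the useful levels, and each scale contributes at least
$cR^{1/3}\cdot\eta R^{2/3}\cdot t/(2R)=c\eta t/2$. Thus
$$
\int_{-Bt^{2/3}}^{Bt^{2/3}}\E[W^z-W_\pi]\,\dd z\geq c\,t(\log t-C).
$$
Since $\E[W_\pi]\geq-Ct^{1/3}$, there is a deterministic $z$, with $|z|\leq Bt^{2/3}$, such that $\E[W^z]\geq(c\log t-C)t^{1/3}$.

We add optimal planar paths from $(-t,z)$ to $(0,0)$ and from $(t,0)$ to $(2t,z)$. By \eqref{mean}, they have mean weight at least $-Ct^{1/3}$.
The resulting path starts and ends at the center of the star, so
$$
\E[L_3(0,3t)]-6t\geq(c\log t-C)t^{1/3}.
$$
This is positive for $t$ large, and \eqref{king} gives $\gamma_3>1$.
\end{proof}

\subsection{Pinning and fluctuations}

\begin{proof}[End of the proof of Theorem~\ref{star}]
Fix $d\geq3$, so that $\gamma_d\geq\gamma_3>1$. We write $L=L_d$, and $L^{(i)}$ for the same quantity computed with the $i$-th branch only.
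An \emph{optimal path} on $[s,t]$ is a path from $(s,0)$ to $(t,0)$ that collects $L(s,t)$ points.

\emph{Step 1. Optimal paths return quickly to the center.} We call $[s,t]$ \emph{slow} if $L(s,t)=\max_iL^{(i)}(s,t)$.
Every excursion of an optimal path away from $0$ is slow. Let $D_u$ be the supremum of the lengths of the slow intervals containing $u$.
Its law does not depend on $u$. If $D_0>r\geq3$, there are integers $j\leq0\leq j'$ with $k=j'-j>r$ and
$$
L(j+1,j'-1)\leq\max_iL^{(i)}(j,j').
$$
Fix $x\in(2,2\gamma_d)$. By (K2), the right side exceeds $xk$ with probability at most $de^{-ck}$. The left side dominates
a sum of $\lfloor(k-2)/t_0\rfloor$ independent copies of the nonnegative variable $L(0,t_0)$, where we choose $t_0$ with $\E[L(0,t_0)]>xt_0$.
So it is at most $xk$ with probability at most $Ce^{-ck}$. Summing over $j$ and $j'$, we get $\Pro(D_0>r)\leq Ce^{-cr}$.

Let $s\leq u\leq t$. The \emph{defect} $L(s,t)-L(s,u)-L(u,t)$ is nonnegative. It is at most the number of points of an optimal path on its
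excursion around $u$, hence at most the number of Poisson points in $[u-D_u,u+D_u]\times\{|x|\leq D_u\}$. Defects are therefore bounded in $L^2$,
uniformly in $s,u,t$.

\emph{Step 2. We show that $\gamma_{d+1}>\gamma_d$.} Choose $K$ and then $K'$ so that the event
$\{D_K\leq K,\ D_{2K}\leq K,\ L(0,3K)\leq K'\}$ has positive probability. Add an independent branch. With positive probability, we also have
$L^{(d+1)}(K,2K)>K'$. In that case, any optimal path for $L$, on an interval containing $[0,3K]$, visits $0$ during $[0,K]$ and during
$[2K,3K]$. Sending it through the new branch between these two visits gains at least one point. Doing so in each window of length $3K$ gives
$\E[L_{d+1}(0,3Km)]\geq\E[L_d(0,3Km)]+cm$. This completes the proof of (i).

\emph{Step 3. The limit law.} By Step 1, $\varphi(t)=\E[L(0,t)]$ satisfies $\varphi(2t)+C\leq2(\varphi(t)+C)$. Iterating and using \eqref{king},
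we get $2\gamma_dt-C\leq\varphi(t)\leq2\gamma_dt$.

Let $\bar L=L-\E[L]$, fix $r\geq1$ and put $m=\lfloor t/r\rfloor$. Split the $m$ blocks $[kr,(k+1)r]$ into two nearly equal groups of consecutive blocks,
then split each group, and so on. The $i$-th generation, for $0\leq i<\log_2m$, produces at most $2^i$ defects. They depend on
disjoint time intervals and are thus independent. Since $\sum_{i<\log_2m}2^{i/2}\leq C\sqrt m$, we find, with $C$ independent of $r$,
$$
\limsup_{t\to\infty}\Big\|\frac{\bar L(0,t)}{\sqrt t}-\frac1{\sqrt m}\sum_{k=0}^{m-1}\frac{\bar L(kr,(k+1)r)}{\sqrt r}\Big\|_2\leq\frac C{\sqrt r}.
$$
The summands are i.i.d. Hence $\varsigma_t=t^{-1/2}\|\bar L(0,t)\|_2$ satisfies $\limsup_t|\varsigma_t-\varsigma_r|\leq C/\sqrt r$, so it has a finite limit $\varsigma$.
Applying the usual central limit theorem and then letting $r\to\infty$, we see that $t^{-1/2}\bar L(0,t)$ tends in law to $\mathcal N(0,\varsigma^2)$.

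\emph{Step 4. We show that $\varsigma>0$.} Let $\cG_t$ be the union of the graphs of the optimal paths on $[0,t]$, and let $|\cdot|$ denote area.
Adding a point $a$ increases $L(0,t)$ by $1$ if $a\in\cG_t$, and by $0$ otherwise. With intensity $2\lambda$, the mean of $L(0,t)$ is
$\varphi(\sqrt\lambda\,t)$, by scaling. We differentiate at $\lambda=1$ with the Poisson perturbation formula \cite[Chapter 19]{lp}, and get
$t\varphi'(t)/2=2\,\E|\cG_t|$. Since $\gamma_d>1$, there are arbitrarily large $t$ with $\varphi'(t)\geq2$, hence with $\E|\cG_t|\geq t/2$.

If $(u,x)\in\cG_t$, then $|x|\leq D_u$. So for $K$ large, the set $S=[0,t]\times\{|x|\leq K\}$ satisfies
$\E|\cG_t\setminus S|\leq td\,\E[(D_0-K)_+]\leq t/4$. The number $\mathcal N_S$ of points in $S$ has variance $2dKt$. By the Mecke formula
\cite[Chapter 4]{lp}, for the above values of $t$,
$$
\mathrm{Cov}(L(0,t),\mathcal N_S)=2\,\E|\cG_t\cap S|\geq t/2.
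$$
The Cauchy--Schwarz inequality gives $\varsigma^2\geq1/(8dK)$.
\end{proof}

\section{Number of fronts for independent stimuli}\label{sfix}

We prove Theorem~\ref{tree} together with the following statement. A train of $\cS_T$ has at most
$M=1+\lfloor T/\tau\rfloor$ spikes.

\begin{lem}\label{fixed}
Consider, along a sequence of values of $n$, deterministic $\bs_n\in\cS_T^n$ such that $g_{\bs_n}\to g$ uniformly, and put $\nu_N=\nu^1(\bs_n)$.
For all $t\geq0$, $N^{-1/2}A_t(\nu_N)\to\Gamma_t(g)$ in probability.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{tree} and of Lemma~\ref{fixed}]
Fix $t>0$ and a small $\delta>0$, such that $4\delta$ is less than $\tau$ and than the length of every edge. We write $\omega(\delta)$ for deterministic quantities
that tend to $0$ with $\delta$ and do not depend on the paths or pieces under consideration.

A \emph{piece} is a triple $P=(a,b,U)$, where $a=(s,x)\preceq b=(s',x')$ have times in $[-1,t+1]$ with $s'-s\leq2\delta$, of one of two kinds.
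In an \emph{edge piece}, $U$ is a closed edge containing $x$ and $x'$, and we put $|P|=\sqrt{(s'-s)^2-|x-x'|^2}$.
In a \emph{vertex piece}, $x=x'$ is a vertex, $U=\cT$, and we put $|P|=\gamma(x)(s'-s)$. Let $A(P)$ be the largest length of a chain of $\nu_N$
between $a$ and $b$ with positions in $U$. Let $\Phi(P)=\sqrt{2g(s\lor0)H(x)}\,|P|$.

\emph{Step 1.} We show that for a fixed piece with $s\geq0$,
\begin{equation}\label{piece}
\Pro\big(|N^{-1/2}A(P)-\Phi(P)|\leq\delta\omega(\delta)\big)\to1.
\end{equation}
The same argument gives the upper bound on $A(P)$ when $s<0$.

\emph{Step 1.1.} For a Poisson measure with constant intensity $N\lambda$, we have $N^{-1/2}A(P)\to\sqrt{2\lambda}|P|$ in probability.
For a vertex piece, this is Theorem~\ref{star} after scaling. The same theorem, with $d=1$, covers an edge piece with $x=x'$ an end of the edge.
For the other edge pieces, the upper bound follows from (K1). For the lower bound, cut the segment from $a$ to $b$ into $k$ equal parts.
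As $k\to\infty$, all but a vanishing fraction of the parts have their order interval inside the edge, and we apply (K1) to each of these.

If the intensity is $Ng_N(s)H(x)$, with $g_N\to g$ uniformly, we compare with the constant intensities $N(g(s)H(x)\pm\omega(\delta))_+$ and obtain \eqref{piece}.
This covers the setting of Theorem~\ref{tree}.

\emph{Step 1.2.} In the setting of Lemma~\ref{fixed}, let $S$ be the product of $[s,s']$ and of the ball with center $x$ and radius $2\delta$.
Since $2\delta<\tau$, the $i$-th neuron puts at most one point in $S$, independently of the others. This point has a sub-probability density $\mu_i$,
with mass $m_i\leq m:=C\delta^2\leq1/2$, and $\sum_i\mu_i=Ng_{\bs_n}H$ on $S$.

Independently for each $i$ with $m_i>0$, let $z_{i,1},z_{i,2},\dots$ be i.i.d. with density $\mu_i/m_i$. Independently of these, let $n_i$ be Poisson and
$b_i$ be Bernoulli, both with mean $m_i$, coupled so that $b_i\geq n_i\land1$. Then $\sum_ib_i\delta_{z_{i,1}}$ has the law of $\nu_N$ restricted to $S$, while
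$\sum_i\sum_{k\leq n_i}\delta_{z_{i,k}}$ is a Poisson measure to which Step 1.1 applies. They differ by the clouds
$$
\Xi_1=\{z_{i,1}:b_i=1,\ n_i=0\}\quad\hbox{and}\quad\Xi_k=\{z_{i,k}:n_i\geq k\},\quad k\geq2.
$$
The cloud $\Xi_k$ receives at most one point from each $i$, independently, and its intensity is at most $\Lambda_k=CNm^{(k-1)\lor1}$.
Balls of radius $r$ in $\cT$ have length at most $Cr$. So the set $\{z_1\preceq\dots\preceq z_j\}\subset S^j$ has volume at most $(C\delta^2)^j/(2j-2)!$.
The mean number of chains of length $j$ in $\Xi_k$ is thus at most $y_k^{2j}/(2j-2)!$, with $y_k=C\delta\sqrt{\Lambda_k}$.
It follows that the length $a_k$ of the longest chain of $\Xi_k$ satisfies $\E[(a_k-Cy_k)_+]\leq C(1\land y_k)$.
Now $\sum_ky_k\leq C\delta^2\sqrt N$ and $\sum_k(1\land y_k)=O(\log N)$. Hence $\sum_ka_k\leq C\delta^2\sqrt N$ with probability tending to $1$.
The values of $A(P)$ for the two measures differ by at most $\sum_ka_k$, which proves \eqref{piece}.

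\emph{Step 2.} We cut any path $\beta:[0,t]\to\cT$ with $\beta(t)=o$ into pieces. Divide $[0,t]$ into $\lceil t/\delta\rceil$ intervals of length at most $\delta$.
During each of them, $\beta$ visits at most one vertex. If it visits none, we get an edge piece. Otherwise, we cut at the first and last visits,
and get an edge piece, a vertex piece and an edge piece. This gives at most $3\lceil t/\delta\rceil$ pieces $P_k$, and
\begin{equation}\label{cut}
\cI_t(g,\beta)-\omega(\delta)\leq\sum_k\Phi(P_k)\leq\Gamma_t(g)+\omega(\delta).
\end{equation}
Both bounds use the uniform continuity of $\sqrt{gH}$. For the first one, we use $\gamma(\beta)=1$ a.e. and Jensen's inequality on edge pieces, and $\gamma(\beta)\leq\gamma(x)$ on a vertex piece at $x$.
For the second one, we evaluate $\cI_t$ on the path that joins the ends of each piece at constant speed, and use $\gamma\geq1$.

\emph{Step 3. Lower bound.} For a deterministic $\beta$, a.s. no atom lies at a cutting time, and concatenating chains gives $A_t(\nu_N)\geq\sum_kA(P_k)$.
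By \eqref{piece} and \eqref{cut}, $N^{-1/2}A_t(\nu_N)\geq\cI_t(g,\beta)-\omega(\delta)$ with probability tending to $1$. Here $\beta$ and $\delta$ are arbitrary.

\emph{Step 4. Upper bound.} There is a finite family of pieces with the following property. For any piece $P=(a,b,U)$ with times in $[0,t]$ and duration at most $\delta$,
the family contains a piece $P'=(a',b',U)$ of the same kind with $a'\preceq a$, $b\preceq b'$ and $\Phi(P')\leq\Phi(P)+\delta^2$.
Indeed, it suffices to move $a$ slightly into the past and $b$ slightly into the future, and to round them to a fine grid containing the vertices.
Since $A(P)\leq A(P')$, Step 1 shows that, with probability tending to $1$, $N^{-1/2}A(P)\leq\Phi(P)+\delta\omega(\delta)$ for all such $P$ at once.

A chain attaining $A_t(\nu_N)$ lies on a path ending at $(t,o)$. Cutting this path as in Step 2, we get $A_t(\nu_N)\leq\sum_kA(P_k)$.
By \eqref{cut}, $N^{-1/2}A_t(\nu_N)\leq\Gamma_t(g)+\omega(\delta)$ with probability tending to $1$.
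\end{proof}

\section{Number of fronts for all spike trains}\label{sall}

\begin{proof}[Proof of Theorem~\ref{unif}]
The functions $g_\bs$ are uniformly bounded, equicontinuous and supported in a fixed compact set. By Remark~\ref{rg}-(i), the functions
$t\mapsto\Gamma_t(g_\bs)$ are uniformly bounded and equicontinuous on $[0,T]$. Since $A_t$ is nondecreasing in $t$, it is enough to treat one fixed $t\leq T$.
We write $\Gamma_\bs=\Gamma_t(g_\bs)$.

\emph{Step 1.} Lemma~\ref{fixed} and the Arzel\`a--Ascoli theorem show, by extraction of subsequences, that
\begin{equation}\label{weak}
\sup_{\bs\in\cS_T^n}\Pro\big(|N^{-1/2}A_t(\nu^1(\bs))-\Gamma_\bs|>\e\big)\to0.
\end{equation}

\emph{Step 2.} Put $\zeta=N^{-3}$, and take $n$ so large that $2\zeta<\tau$. Let $A^\pm_j(\bs)$ be the largest size of a set of atoms of $\nu^j(\bs)$
in which each atom $(s,x)$ satisfies $|x-o|\leq t-s\pm2\zeta$, and any two distinct atoms satisfy $|x-x'|\leq|s-s'|\pm2\zeta$.
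If $\bs'$ is obtained from $\bs$ by moving each spike by at most $\zeta$, then
\begin{equation}\label{sand}
A^-_j(\bs)\leq A_t(\nu^j(\bs'))\leq A^+_j(\bs).
\end{equation}
If $A^+_j(\bs)\neq A^-_j(\bs)$, one of the above inequalities holds with the sign $+$ and fails with the sign $-$. This cannot happen for two atoms
coming from the same neuron, since they have the same position and are $\tau$ apart. As the delays are independent with a bounded density,
$\Pro(A^+_j(\bs)\neq A^-_j(\bs))\leq C(N+N^2)\zeta\to0$.
By \eqref{weak} and \eqref{sand}, for $n$ large and all $\bs$, the medians of $A^\pm_j(\bs)$ are within $\e\sqrt N$ of $\Gamma_\bs\sqrt N$.

\emph{Step 3.} Each of $A=A^\pm_j(\bs)$ is a function of the $n$ independent coordinates $(\xi_{ij},X_{ij},\Theta_{ij})$, $i\leq n$.
Changing one coordinate changes $A$ by at most $M$. If $A\geq k$, there are at most $k$ coordinates whose values alone force $A\geq k$.
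Under these two conditions, Talagrand's inequality \cite{ta}, in the form of \cite[Theorem 7.7.1]{as}, states that for all integers $k\geq1$ and all $y>0$,
$$
\Pro(A\leq k-y)\,\Pro(A\geq k)\leq\exp(-y^2/(4M^2k)).
$$
The medians are $O(\sqrt N)$. So there is $c>0$ such that, for $n$ large and all $\bs$, the event
$$
E_j(\bs)=\big\{\max\nolimits_\pm|N^{-1/2}A^\pm_j(\bs)-\Gamma_\bs|>2\e\big\}
$$
has probability at most $e^{-c\sqrt N}$. For fixed $\bs$, the events $E_j(\bs)$ involve disjoint sets of synapses and are independent.
The probability that more than $\e n$ of them occur is thus at most $2^ne^{-c\e n\sqrt N}$.

\emph{Step 4.} We call two elements of $\cS_T^n$ equivalent if they coincide once their spikes are rounded down to $\zeta\Z$. There are at most
$(TN^3+2)^{Mn}$ classes, and we choose a representative $\bs$ in each. Since $\log N=o(\sqrt N)$, outside an event of probability at most
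$$
(TN^3+2)^{Mn}\,2^n\,e^{-c\e n\sqrt N}\leq e^{-c\e n\sqrt N/2},
$$
at most $\e n$ of the events $E_j(\bs)$ occur, for every representative $\bs$. If $\bs'$ is equivalent to $\bs$, then \eqref{sand} holds, and
$|\Gamma_{\bs'}-\Gamma_\bs|\leq\e$ for $n$ large. So $|N^{-1/2}A_t(\nu^j(\bs'))-\Gamma_{\bs'}|\leq3\e$ for all but $\e n$ indices $j$.
\end{proof}

\section{The hard model}\label{shard}

We need a continuity property of a single neuron.

\begin{lem}\label{cont}
Assume that $v_n\to v$ and that the inputs $r^n$ converge, uniformly on $[0,T]$, to a continuous input $r$. Then
$S_k(v_n,r^n)\land T\to S_k(v,r)\land T$ for all $k$, and $V(v_n,r^n)\to V(v,r)$ in $L^1([0,T])$.
\end{lem}

\begin{proof}
Since $F(v_{max})>0$ and the input is nondecreasing, each $Y^k$ is smaller than $v_{max}$ before the first time $\sigma_k$ at which
$Y^k\geq v_{max}$, and larger than $v_{max}$ after it. So $S_1=\sigma_0$ and $S_{k+1}=\sigma_k\lor(S_k+\tau)$ for $k\geq1$.
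We argue by induction on $k\geq0$. If $S_k(v,r)\geq T$, the claim for $k+1$ follows from that for $k$. Otherwise $S_k(v_n,r^n)\to S_k(v,r)$.
Extend each $Y^k$ to $[0,S_k]$ by its initial value. By Gronwall's lemma and the continuity of $r$, the functions $Y^k$ converge uniformly on $[0,T]$.
As the limit crosses $v_{max}$ strictly, the times $\sigma_k\land T$ converge, and so do the times $S_{k+1}\land T$.
Finally, the potentials are uniformly bounded and converge at every $t<T$ that is not a spike time of the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mr}]
\emph{Point (i).} The function $h_r$ is continuous and vanishes on $[0,\theta]$. Its restriction to $[0,T+\theta]$ depends only on the restriction
of $r$ to $[0,T]$. So the equation determines $\kappa$ successively on the intervals $[0,k\theta]$. The function obtained is continuous and
nondecreasing by Remark~\ref{rg}-(i).

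\emph{Point (ii).} The claim is trivial for $T=0$. We assume it for $T$ and prove it for $T'=T+\theta$. Let $\bs\in\cS_{T'}^n$ be the random family of spike trains of the
network during $[0,T']$, so that $K^j_t=A_t(\nu^j(\bs))$ for $t\leq T'$. For such $t$, we have $q(t-s)=0$ whenever $s\geq T$. Hence, with $M=1+\lfloor T/\tau\rfloor$,
$$
g_\bs(t)=\frac1n\sum_{j=1}^n\sum_{k=1}^Mq(t-S^j_k\land T)\quad\hbox{and}\quad
h_\kappa(t)=\int\sum_{k=1}^Mq(t-S_k(v,\kappa)\land T)f_0(\dd v).
$$
By the induction hypothesis, we may replace $S^j_k$ by $S_k(V^j_0,\kappa)$, with an error tending to $0$ in probability.
The map $v\mapsto S_k(v,\kappa)\land T$ is continuous by Lemma~\ref{cont}, and the empirical measure of the $V_0^j$ tends to $f_0$.
So $g_\bs\to h_\kappa$ in probability, and the convergence is uniform on $[0,T']$ by equicontinuity.
By Remark~\ref{rg}-(i), $\sup_{t\leq T'}|w\Gamma_t(g_\bs)-\kappa_t|\to0$ in probability.

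Theorem~\ref{unif} holds for all the families of trains at once, hence for the random family $\bs$. Therefore
$$
\frac1n\sum_{j=1}^n\E\Big[1\land\sup_{t\leq T'}|w_nK^j_t-\kappa_t|\Big]\to0.
$$
By Lemma~\ref{cont} and the compactness of $[v_{min},v_{max}]$, for each $\e>0$ there is $\delta>0$ such that
$\sup_{t\leq T'}|w_nK^j_t-\kappa_t|\leq\delta$ implies $\Delta^j_{T'}\leq\e$, whatever the value of $V^j_0$. This proves the claim for $T'$.

\emph{Point (iii).} The neurons are now exchangeable, so that $\E[\Delta^j_T]$ does not depend on $j$. The processes $V(V_0^j,\kappa)$ are i.i.d.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{expl}]
By Remark~\ref{rg}-(ii), $\kappa$ has the continuous derivative $u=\sqrt{2\sigma h_\kappa}$. Put $m_t=It+\kappa_t$ and $\bar u=\max G_0$.
Note that $G_0(v)$ is the nonnegative root of $y^2=2\sigma f_0(v)(I+y)$. For $y\geq0$, the difference $y^2-2\sigma f_0(v)(I+y)$ has the sign of $y-G_0(v)$.

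\emph{Step 1.} Suppose that $u\leq\bar u$ on $[0,T]$, as is the case for $T=\theta$. The refractory period then plays no role before $T$, and the neuron
started from $v$ spikes when $v+m_t-v_{max}$ is a nonnegative integer multiple of $v_{max}-v_{min}$. A change of variables gives, for $t\leq T+\theta$,
\begin{equation}\label{equ}
u_t^2=2\sigma\int_0^tq(t-s)f_0(v_{max}-m_s)(I+u_s)\dd s.
\end{equation}
This is at most $2\sigma(\max f_0)(I+\bar u)=\bar u^2$. By induction, $u\leq\bar u$ and \eqref{equ} hold for all times.

\emph{Step 2.} Consider densities $q^k$ whose supports shrink to $\{0\}$. The functions $m^k$ are uniformly Lipschitz, so a subsequence converges
locally uniformly to some $m$. Fix $t>0$, put $v=v_{max}-m_t$, and let $u^+$ and $u^-$ be the upper and lower limits of $u^k_s$ as $k\to\infty$ and $s\to t$.
By \eqref{equ},
$$
(u^+)^2\leq2\sigma f_0(v)(I+u^+)\quad\hbox{and}\quad(u^-)^2\geq2\sigma f_0(v)(I+u^-).
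$$
Hence $u^+\leq G_0(v)\leq u^-$, so $u^k_t\to G_0(v_{max}-m_t)$. By dominated convergence, $m'=I+G_0(v_{max}-m)$ and $m_0=0$.
This autonomous equation has a continuous positive right side, hence a unique solution, and the whole sequence converges.
\end{proof}

\begin{proof}[Proof of Remark~\ref{fail}]
By a diagonal argument, it suffices to treat a fixed initial law with finite support. We prove the conclusion of Theorem~\ref{mr}-(ii) with $\kappa\equiv0$,
by the same induction. Assume it for $T$. Let $E$ be the finite set made of $T$ and of the times $S_k(v,0)\leq T$, for $v$ in the support.
Fix $\alpha>0$. With probability tending to $1$, all but $\alpha n$ neurons have their spikes in $[0,T]$ within distance $\alpha$ of $E$.

Consider a deterministic family of trains with this property. Its spikes can be divided into at most $M(1+\#E)$ groups of the following kind.
A group contains one spike from each of at most $an$ neurons, all in an interval of length $l$, where $(a,l)$ is $(\alpha,T+1)$ or $(1,2\alpha)$.
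Order the spikes of a group by time. As the positions are independent with a bounded density, the inequality of arithmetic and geometric means shows that
the mean number of sets of $k$ atoms from this group that are admissible for $A^+_j$ is at most
$$
\frac{(aN)^k}{k!}\Big(\frac{Cl}{k-1}+C\zeta\Big)^{k-1}.
$$
Given $\e>0$, take $k=\lceil\e\sqrt N\rceil$. Since $al\leq C\alpha$, this bound is at most $e^{-k}$ for $\alpha$ small and $n$ large.
We now use the independence in $j$ and the union bound of Section~\ref{sall}, with representatives chosen among the families having the above property.
With probability tending to $1$, all but $\e n$ neurons satisfy $K^j_{T+\theta}\leq M(1+\#E)\e\sqrt N$. Since $\e$ is arbitrary,
Lemma~\ref{cont} completes the induction, and we conclude by exchangeability.
\end{proof}

\end{document}
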